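\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\D}{\mathcal D}
\newcommand{\fik}{\mathrm{FIK}}
\numberwithin{equation}{section}

\begin{document}
\title[A barrier proof of the Feldman-Ilmanen-Knopf conjecture]{A barrier proof of the Feldman-Ilmanen-Knopf conjecture on blow-up limits of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Song proved that for a volume non-collapsing $U(n)$-invariant K\"ahler-Ricci flow on $\cp^n$ blown up at one point, the Type I blow-up limits along the exceptional divisor are the shrinking soliton of Feldman-Ilmanen-Knopf. We give a short proof, which compares the flow directly with the soliton by means of two explicit barriers. It uses no curvature bound, no monotonicity formula and no classification of solitons. The convergence is realized by dilations of $\mathbb C^n$ and comes with a rate.
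\end{abstract}
\maketitle

\section{Introduction}

Finite time singularities of Hamilton's Ricci flow \cite{H} are studied through their parabolic blow-up limits. In K\"ahler geometry a basic example is the contraction of a divisor by the flow
\begin{equation}\label{KRF}
\frac{\partial\omega}{\partial t}=-\ric(\omega),\qquad \omega(0)=\omega_0 .
\end{equation}
Let $n\ge2$, let $X$ be the blow-up of $\cp^n$ at the origin of $\mathbb C^n\subset\cp^n$, and denote by $E$ the exceptional divisor and by $D_\infty$ the hyperplane at infinity. Thus
$$L=X\setminus D_\infty\cong\mathcal O_{\cp^{n-1}}(-1)$$
is $\mathbb C^n$ blown up at the origin. We take $\omega_0$ to be $U(n)$-invariant. Its class is $b_0[D_\infty]-a_0[E]$ for some $0<a_0<b_0$, and the solution exists up to a finite time $T$.

Song and Weinkove \cite{SW} found three possible behaviors as $t\to T$. If $(n+1)a_0=(n-1)b_0$, then $X$ shrinks to a point, and if $(n+1)a_0>(n-1)b_0$, it collapses onto $\cp^{n-1}$. The blow-up limits in these two cases were determined by Zhu \cite{Zhu} and Fong \cite{Fo}. In the remaining case the flow contracts $E$, and this happens exactly when
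\begin{equation}\label{volume}
\liminf_{t\to T^-}Vol(X,g(t))>0 .
\end{equation}
Given $t_j\to T^-$, the Type I rescalings of the flow are
\begin{equation}\label{rescale}
g_j(s)=\frac{1}{T-t_j}\,g\big(t_j+s(T-t_j)\big),\qquad -\frac{t_j}{T-t_j}\le s<1 .
\end{equation}
Feldman, Ilmanen and Knopf \cite{FIK} constructed a complete $U(n)$-invariant shrinking gradient K\"ahler-Ricci soliton on $L$, the FIK soliton, and proposed it as the model of the contraction.

\begin{conjecture}[\cite{FIK}]\label{conj}
Under \eqref{volume} the singularity is of Type I, and the limits of \eqref{rescale} based at a point of $E$ are the FIK soliton.
\end{conjecture}

The Type I bound is due to Song \cite{So}. M\'aximo \cite{Ma} identified the limit for $n=2$ and an open set of initial metrics, and Guo and Song \cite[Theorem 1.2]{GS} identified it in general. They start from the abstract limit soliton provided by \cite{So,Na,EMT}, construct on it a fibration, a holomorphic vector field and a $U(n)$-action, recover its complex structure, and finally analyze the soliton equation. The result has been extended to other bundles by Jian-Song-Tian \cite{JST} and Fong-Tran \cite{FT}, and to Type I flows without symmetry by Xu-Zhang \cite{XZ}. In these works too, the limit is first extracted from a Type I curvature bound and then identified.

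We give a direct proof of the theorem of Guo and Song, in the following form. Let $g_\fik(s)$, $s<1$, be the self-similar flow of the FIK soliton. A \emph{dilation} is an automorphism of $L$ induced by $z\mapsto\lambda z$ with $\lambda>0$. It fixes $E$ pointwise and commutes with $U(n)$.

\begin{theorem}\label{main}
Let $g(t)$, $t\in[0,T)$, be a $U(n)$-invariant solution of \eqref{KRF} on $X$ with singular time $T$, satisfying \eqref{volume}. For every sequence $t_j\to T^-$ there are dilations $\Lambda_j$ such that
$$\Lambda_j^*g_j(s)\longrightarrow g_\fik(s)\qquad\text{in }C^\infty_{loc}\big(L\times(-\infty,1)\big).$$
Consequently, for every $p\in E$, the Cheeger-Gromov-Hamilton limit $(X_\infty,p_\infty,g_\infty)$ of $(X,p,g_j(s))$ exists, $X_\infty$ is biholomorphic to $\mathbb C^n$ blown up at one point, and $g_\infty$ is the complete $U(n)$-invariant FIK soliton.
\end{theorem}

A $U(n)$-invariant K\"ahler metric is described by a function $\psi(x)$ of one variable, its momentum profile. Under the flow, $1/\psi$ solves a logarithmic diffusion equation with constant drift. The profile $\Psi$ of the FIK soliton is \emph{concave}, and from this fact we obtain barriers which give, for all initial data,
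$$\Big|\frac1\psi-\frac1\Psi\Big|\le C\qquad\text{near }E,\text{ uniformly up to time }T.$$
Each of the two terms is at least of order $(T-t)^{-1}$ at the scale of the singularity, so their difference disappears on rescaling. One integration turns this into a comparison of metrics on the fixed complex manifold $L$, and so the complex structure of the limit is never in question. Besides the standard reduction of \eqref{KRF} to one space variable, we quote only the interior derivative estimates for the flow. The Type I bound of \cite{So} is neither used nor reproved.

The use of the momentum as space variable for the flow goes back to Koiso \cite{Ko}, who treated compact solitons by the maximum principle; see also \cite{Fo2}. The closest argument to ours is that of M\'aximo \cite{Ma}, to whom the idea of trapping the profile between barriers around the FIK profile is due. His barriers perturb that profile by multiples of $x^2$, and the lower one is the source of his restriction on the initial metric. The new ingredient here is the pair of barriers in Proposition \ref{key}. We also mention that Chen-Hallgren-Lavoyer \cite{CHL} upgrade convergence to a shrinker to an estimate in a fixed holomorphic gauge, without assuming symmetry. Proposition \ref{compare} is an estimate of that kind, which in our setting is proved first and implies the convergence.

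Section \ref{sec2} recalls the Calabi ansatz and the FIK soliton, Section \ref{sec3} contains the barrier argument, and Theorem \ref{main} is deduced in Section \ref{sec4}. Constants $C$ depend only on $n$ and $\omega_0$ and may change between occurrences.

\section{Preliminaries}\label{sec2}

\subsection{Calabi symmetry}
The facts in this paragraph are from \cite{Ca,SW}. Put $\rho=\log|z|^2$. On $\mathbb C^n\setminus\{0\}$ the solution has the form $\omega(t)=\ddbar u(\rho,t)$. With $\varphi=u'$, where primes denote $\rho$-derivatives,
\begin{equation}\label{ansatz}
\omega(t)=\varphi\,\ddbar\rho+\varphi'\,i\partial\rho\wedge\bar\partial\rho,\qquad \varphi>0,\quad\varphi'>0,
\end{equation}
and \eqref{KRF} becomes
\begin{equation}\label{phi}
\partial_t\varphi=\frac{\varphi''}{\varphi'}+(n-1)\frac{\varphi'}{\varphi}-n .
\end{equation}
The function $\varphi(\cdot,t)$ maps $\mathbb R$ onto $(a_t,b_t)$, where
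$$a_t=a_0-(n-1)t,\qquad b_t=b_0-(n+1)t .$$
That \eqref{ansatz} extends smoothly across $E$ and $D_\infty$ is expressed by \emph{Calabi's conditions}: $\varphi-a_t$ is a smooth function of $(e^\rho,t)$ with a simple zero at $e^\rho=0$, and $b_t-\varphi$ is a smooth function of $(e^{-\rho},t)$ with a simple zero at $e^{-\rho}=0$. The singular time $T$ is the first time at which $a_t=0$ or $a_t=b_t$, and the volume is a constant multiple of $b_t^n-a_t^n$.

Hence \eqref{volume}, which we assume from now on, means that
\begin{equation}\label{ab}
a_t=(n-1)(T-t),\qquad b_t>b_t-a_t\ge b_T>0 .
\end{equation}

We use $x=\varphi$ as the space variable. Let $r(\cdot,t)$ be the inverse function of $\varphi(\cdot,t)$, and define the \emph{profile}
$$\psi(x,t)=\varphi'(r(x,t),t)=\frac1{\partial_xr(x,t)} .$$
By Calabi's conditions and the inverse function theorem,
\begin{equation}\label{ends}
r-\log\frac{x-a_t}{b_t-x}\quad\text{is smooth on}\quad \Omega=\{(x,t):\ a_t\le x\le b_t,\ 0\le t<T\}.
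\end{equation}
Since $\partial_tr=-\partial_t\varphi/\varphi'$ and $\varphi''/\varphi'=\partial_x\psi$, equation \eqref{phi} and its $x$-derivative read
\begin{equation}\label{req}
\D r=-\partial_x\log\psi-\frac{n-1}{x},\qquad
\D\frac1\psi=-\partial_x^2\log\psi+\frac{n-1}{x^2},\qquad\text{where }\ \D=\partial_t-n\,\partial_x .
\end{equation}

\subsection{The FIK soliton}
We recall the construction of \cite{FIK}, with the properties that we need. For $\mu>0$ the function
\begin{equation}\label{Y}
Y(x)=\frac x\mu-\frac{\mu-1}{\mu^{n+1}}\sum_{l=0}^{n-1}\frac{n!}{l!}\,\mu^lx^{l+1-n}
\qquad\text{solves}\qquad
\frac{dY}{dx}+\Big(\frac{n-1}x-\mu\Big)Y=n-x .
\end{equation}
The number $\mu Y(n-1)$ equals $n-1$ at $\mu=1$ and tends to $-1$ as $\mu\to\infty$. Fix $\mu>1$ with $Y(n-1)=0$. The differential equation then gives $\frac{dY}{dx}(n-1)=1$. Because $\mu>1$, the formula shows that $Y$ is increasing and \emph{concave}. Therefore
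\begin{equation}\label{Ybounds}
0<\frac{dY}{dx}\le1,\qquad 0<Y(x)\le x-(n-1)\qquad\text{for }x>n-1 .
\end{equation}

Let $\Phi:\mathbb R\to(n-1,\infty)$ be the inverse of $R(x)=\int_n^xd\xi/Y(\xi)$, so that $\Phi'=Y(\Phi)$. The function $R(x)-\log(x-n+1)$ is smooth on $[n-1,\infty)$. Hence $\Phi$ satisfies Calabi's condition at $E$ and defines through \eqref{ansatz} a K\"ahler metric $\omega_\fik$ on $L$. This metric is complete, as $\int^\infty\sqrt{\Phi'}\,d\rho=\int^\infty Y^{-1/2}dx=\infty$. By \eqref{Y},
\begin{equation}\label{soliton}
\frac{\Phi''}{\Phi'}+(n-1)\frac{\Phi'}{\Phi}-n=\mu\Phi'-\Phi ,
\end{equation}
which says that $\ric(\omega_\fik)+\ddbar(\mu\Phi)=\omega_\fik$. The $(1,0)$-gradient of $\Phi$ is the holomorphic field $\sum z_i\partial/\partial z_i$. This is the FIK soliton. By \eqref{soliton}, the function
$$\varphi_\fik(\rho,s)=(1-s)\,\Phi\big(\rho-\mu\log(1-s)\big),\qquad s<1,$$
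solves \eqref{phi}, and it defines the self-similar flow $\omega_\fik(s)$.

We shall compare $\omega(t)$ with the copy $\hat\omega(t)$ of this flow given by
\begin{equation}\label{hat}
\hat\varphi(\rho,t)=(T-t)\,\Phi\big(\rho+c-\mu\log(T-t)\big),
\end{equation}
where $c\in\mathbb R$ will be chosen in Lemma \ref{gauge}. By \eqref{ab}, the range of $\hat\varphi(\cdot,t)$ is $(a_t,\infty)$. Its inverse function and its profile are
$$\hat r(x,t)=R\Big(\frac x{T-t}\Big)+\mu\log(T-t)-c,\qquad \Psi(x,t)=(T-t)\,Y\Big(\frac x{T-t}\Big),$$
and they satisfy \eqref{req} as well. The profile $\Psi$ does not depend on $c$ and is concave in $x$. We have $0<\Psi\le x$ for $x>a_t$, while $\Psi=0$ and $\partial_x\Psi=1$ at $x=a_t$. As $\log\Psi$ is also concave, \eqref{req} gives
\begin{equation}\label{DPsi}
\D\frac1\Psi>0 .
\end{equation}

\subsection{Interior estimates}
The following is a standard consequence of the Evans-Krylov theory. A proof by the maximum principle is given by Sherman and Weinkove.

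\begin{theorem}[{\cite[Corollary 1.2]{ShW}}]\label{interior}
Let $\omega(t)$ solve the K\"ahler-Ricci flow on $\overline B\times[0,S]$, where $B\subset\mathbb C^n$ is a ball, and suppose that $N^{-1}\omega_{\mathbb C^n}\le\omega(t)\le N\omega_{\mathbb C^n}$ there. Then for $m\ge1$ and $0<\eta<S$, the spatial derivatives of $\omega(t)$ of order $m$ are bounded on $\frac12B\times[\eta,S]$ by a constant depending only on $n,m,N,B,S,\eta$.
\end{theorem}

\section{A priori estimates}\label{sec3}

Set
$$v=r-\hat r,\qquad h=\partial_xv=\frac1\psi-\frac1\Psi,\qquad\text{so that}\qquad 1+\Psi h=\frac\Psi\psi .$$
The logarithmic singularities of $r$ and $\hat r$ at $x=a_t$ cancel, so by \eqref{ends}
\begin{equation}\label{smooth}
v+\log(b_t-x)\quad\text{and}\quad h-\frac1{b_t-x}\quad\text{are smooth on }\Omega .
\end{equation}
Subtracting the equations \eqref{req} of the two flows, we get
\begin{equation}\label{heq}
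\D v=\partial_x\log(1+\Psi h),\qquad \D h=\partial_x^2\log(1+\Psi h).
\end{equation}

\begin{prop}\label{key}
There is a constant $K$ such that for $a_t<x<b_t$ and $0\le t<T$,
\begin{equation}\label{keyest}
\frac{e^{-K\Psi}-1}{\Psi}\le h\le\frac K{b_t-x} .
\end{equation}
\end{prop}

\begin{proof}
At $t=0$, \eqref{smooth} shows that $(b_0-x)h$ is bounded. It also shows that $\Psi^{-1}\log(1+\Psi h)$ has a finite limit at $a_0$ and tends to $+\infty$ at $b_0$, so this function is bounded below. We can thus fix $K\ge2$ for which \eqref{keyest} holds at $t=0$. For $\epsilon>0$ define
$$h^+=\frac\epsilon\Psi+\frac K{b_t-x},\qquad h^-=\frac{e^{-\epsilon-K\Psi}-1}{\Psi}.$$

The function $h^+$ is a strict supersolution of the second equation in \eqref{heq}. Indeed,
$$\log(1+\Psi h^+)=\log\big((1+\epsilon)(b_t-x)+K\Psi\big)-\log(b_t-x),$$
and the first term on the right is concave in $x$. Using $\D(b_t-x)=-1$ and \eqref{DPsi}, we find
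$$\partial_x^2\log(1+\Psi h^+)\le\frac1{(b_t-x)^2}<\epsilon\,\D\frac1\Psi+\frac K{(b_t-x)^2}=\D h^+ .$$
The function $h^-$ is a strict subsolution. Indeed, $\log(1+\Psi h^-)=-\epsilon-K\Psi$ is convex in $x$, so by the chain rule and \eqref{DPsi},
$$\D h^-=\Big((1+K\Psi)e^{-\epsilon-K\Psi}-1\Big)\,\D\frac1\Psi<0\le\partial_x^2\log(1+\Psi h^-).$$

Both $h^+-h$ and $h-h^-$ are positive at $t=0$. By \eqref{smooth}, both tend to $+\infty$ as $x\to a_t$ (because $\epsilon>0$) and as $x\to b_t$ (because $K>1$ and $h^-<0$), uniformly for $t$ in compact subsets of $[0,T)$. If $h^+-h$ is not always positive, it therefore has a first zero $(x_0,t_0)$, with $t_0>0$ and $a_{t_0}<x_0<b_{t_0}$. At this point $\partial_x(h^+-h)=0$ and $\partial_t(h^+-h)\le0$. Moreover, at time $t_0$ the function $\log(1+\Psi h^+)-\log(1+\Psi h)$ is nonnegative and vanishes at $x_0$. Hence, at $(x_0,t_0)$,
$$0\ge\D(h^+-h)>\partial_x^2\big(\log(1+\Psi h^+)-\log(1+\Psi h)\big)\ge0,$$
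which is absurd. The same argument with $(h,h^-)$ in place of $(h^+,h)$ shows that $h>h^-$. Now let $\epsilon\to0$.
\end{proof}

Put $\beta=b_T/2$. By \eqref{ab}, we have $b_t-x\ge\beta$ if $x\le\beta$ or $x=a_t$. At such points Proposition \ref{key} gives $-K\le h\le K/\beta$ and $-K\Psi\le\log(1+\Psi h)\le K\Psi/\beta$. Thus
\begin{equation}\label{hbound}
|h|\le C,\qquad\Big|\log\frac\psi\Psi\Big|\le Cx\qquad\text{if }a_t\le x\le\beta\text{ or }x=a_t .
\end{equation}

\begin{lemma}\label{gauge}
The constant $c$ in \eqref{hat} can be chosen so that $|v(x,t)|\le Cx$ whenever $a_t\le x\le\beta$.
\end{lemma}

\begin{proof}
At $x=a_t$ we have $\Psi=0$ and $\partial_x\Psi=1$, so \eqref{heq} gives $\D v=h$ there. Hence
$$\frac d{dt}\,v(a_t,t)=\big(\partial_tv-(n-1)\partial_xv\big)(a_t,t)=(\D v+h)(a_t,t)=2h(a_t,t),$$
which is bounded by \eqref{hbound}. So $v(a_t,t)$ has a limit as $t\to T$. Changing $c$ adds a constant to $v$ and does not affect $h$, and we choose $c$ so that the limit is zero. Then $|v(a_t,t)|\le C(T-t)\le Ca_t$. Since $|\partial_xv|=|h|\le C$, we conclude that $|v(x,t)|\le Ca_t+C(x-a_t)=Cx$.
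\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We first translate the estimates into a comparison of the two metrics at the same point of $L$.

\begin{prop}\label{compare}
With $c$ as in Lemma \ref{gauge}, there is $\delta>0$ such that
$$e^{-C\hat\varphi}\,\hat\omega(t)\le\omega(t)\le e^{C\hat\varphi}\,\hat\omega(t)$$
at every point of $L\times[0,T)$ where $\hat\varphi<\delta$.
\end{prop}

\begin{proof}
Consider a point $(\rho,t)$ with $x=\varphi(\rho,t)\le\beta$, and write $v=v(x,t)$. Then $\hat r(x,t)=\rho-v$, and so
$$\varphi(\rho,t)=\hat\varphi(\rho-v,t),\qquad\varphi'(\rho,t)=\frac{\psi(x,t)}{\Psi(x,t)}\,\hat\varphi'(\rho-v,t).$$
The $\rho$-derivatives of $\log\hat\varphi$ and $\log\hat\varphi'$ are $Y(\Phi)/\Phi$ and $\frac{dY}{dx}(\Phi)$, which lie in $(0,1]$ by \eqref{Ybounds}. Therefore \eqref{hbound} and Lemma \ref{gauge} give a constant $C_1$ such that
\begin{equation}\label{ratios}
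\Big|\log\frac\varphi{\hat\varphi}\Big|+\Big|\log\frac{\varphi'}{\hat\varphi'}\Big|\le C_1\varphi\qquad\text{wherever }\varphi\le\beta .
\end{equation}

Let $\delta=\beta e^{-C_1\beta}$ and suppose that $\hat\varphi(\rho,t)<\delta$. In particular $a_t<\beta$. If we had $\varphi(\rho,t)\ge\beta$, there would be $\rho_1\le\rho$ with $\varphi(\rho_1,t)=\beta$, and \eqref{ratios} would give $\hat\varphi(\rho,t)\ge\hat\varphi(\rho_1,t)\ge\delta$. So $\varphi(\rho,t)<\beta$. Thus \eqref{ratios} holds at $(\rho,t)$, and its right side is at most $C_1e^{C_1\beta}\hat\varphi$. By \eqref{ansatz}, the eigenvalues of $\omega$ with respect to $\hat\omega$ are $\varphi/\hat\varphi$ and $\varphi'/\hat\varphi'$. This proves the inequality away from $E$, and it extends to $E$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau_j=T-t_j$ and $\Lambda_j(z)=e^{-c/2}\tau_j^{\mu/2}z$. Then $\rho\circ\Lambda_j=\rho-c+\mu\log\tau_j$, and \eqref{hat} gives
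$$\Lambda_j^*\hat\varphi(t_j+s\tau_j)=\tau_j\,\varphi_\fik(s),\qquad\Lambda_j^*\hat\omega(t_j+s\tau_j)=\tau_j\,\omega_\fik(s).$$
Proposition \ref{compare} therefore says that
\begin{equation}\label{rate}
e^{-C\tau_j\varphi_\fik}\,g_\fik(s)\le\Lambda_j^*g_j(s)\le e^{C\tau_j\varphi_\fik}\,g_\fik(s)
\end{equation}
wherever $\varphi_\fik<\delta/\tau_j$ and $-t_j/\tau_j\le s<1$. These regions contain any given compact subset of $L\times(-\infty,1)$ once $j$ is large. Hence $\Lambda_j^*g_j\to g_\fik$ locally uniformly, with error $O(T-t_j)$.

Each $\Lambda_j^*g_j(s)$ is a K\"ahler-Ricci flow for the fixed complex structure of $L$. By \eqref{rate} and Theorem \ref{interior}, applied in coordinate balls, all spatial derivatives of these metrics are bounded on compact subsets of $L\times(-\infty,1)$, independently of large $j$. The flow equation then bounds the time and mixed derivatives. By the Arzel\`a-Ascoli theorem, the convergence holds in $C^\infty_{loc}$.

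The maps $\Lambda_j:L\to X$ are holomorphic open embeddings with $\Lambda_j(p)=p$, and $g_\fik(s)$ is complete. So they exhibit $(L,p,g_\fik(s))$, with its standard complex structure, as a Cheeger-Gromov-Hamilton limit of $(X,p,g_j(s))$.

Finally, such limits are unique, by the usual argument. Suppose that embeddings $\phi_j$ realize the convergence of a subsequence, metrics and complex structures included, to a complete limit $(X_\infty,J_\infty,p_\infty,g_\infty(s))$. The maps $\Lambda_j^{-1}\circ\phi_j$ are defined on any given ball about $p_\infty$ for large $j$, send $p_\infty$ to $p$, and become isometric in every $C^m$ norm as $j\to\infty$. A subsequence therefore converges smoothly to a diffeomorphism $X_\infty\to L$, which carries $g_\infty(s)$ to $g_\fik(s)$ and $J_\infty$ to the complex structure of $L$.
\end{proof}

\begin{remark}
The proof applies equally to $\mathbb P(\mathcal O_{\cp^{n-1}}\oplus\mathcal O_{\cp^{n-1}}(-k))$ for $1\le k\le n-1$, and the limit is then the soliton of \cite{FIK} on $\mathcal O_{\cp^{n-1}}(-k)$. Calabi's conditions now involve $e^{\pm k\rho}$, so the logarithm in \eqref{ends} acquires a factor $1/k$, and $a_t=a_0-(n-k)t$, $b_t=b_0-(n+k)t$. One chooses $\mu>1$ with $Y(n-k)=0$. Then $Y$ is concave and $0<dY/dx\le k$. Since $\D(b_t-x)=-k\le-1$, the same two barriers work, and in Lemma \ref{gauge} one finds $\frac d{dt}v(a_t,t)=2k\,h(a_t,t)$.
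\end{remark}

\end{document}
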